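\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\OO}{\mathcal O}
\newcommand{\OL}{\mathcal O_\Lambda}
\newcommand{\Oi}{\mathcal O(h^\infty)}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Multisolitons for perturbed mKdV]{Effective dynamics of multisolitons for perturbed mKdV through amplitude crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

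\begin{document}

\begin{abstract}
We study $N$-soliton initial data for the mKdV equation with a slowly varying potential $b_0(hx,ht)$. For every $N$ and in every Sobolev norm, the solution stays within $Ch^2e^{Cht}$ of the Hamiltonian flow on the $N$-soliton manifold up to the Ehrenfest time $\delta\log(1/h)/h$. No assumption is made about that flow: the solitons may collide repeatedly, and their amplitudes may cross or tend to zero. For positive time independent potentials and nondegenerate data, the error is at most $Ch^2(1+ht)^4$ up to time $\delta h^{-3/2}$. The proof combines an explicit conjugation of the linearized flow with charts on the soliton manifold which are regular at crossings.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of
\begin{equation}\label{pmkdv}
\begin{gathered}
\partial_tu=-\partial_x(\partial_x^2u+2u^3-b(x,t)u),\\
b(x,t)=b_0(hx,ht),\quad 0<h\ll1,\quad \partial^\alpha b_0\in L^\infty(\RR^2)\ \text{ for all }\alpha.
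\end{gathered}
\end{equation}
When $b=0$ there are $N$-soliton profiles $q_N(x,a,c,\sigma)$ with positions $a_j$, distinct amplitudes $c_j>0$ and signs $\sigma_j=\pm1$. Holmer, Perelman and Zworski \cite{HPZ} proved that for $N=2$ the solution with such data follows the flow of the Hamiltonian restricted to the double solitons, with an error $Ch^2e^{Cht}$ in $H^2$. Their theorem holds up to the Ehrenfest time $\delta\log(1/h)/h$ provided that the amplitudes stay in a fixed compact subset of $(0,\infty)$ and a fixed distance apart. This can fail after a time of order $1/h$, and it excludes the multiple interactions seen in their numerical experiments. They expected the result to hold for all $N$, and they singled out the crossing of amplitudes as an open problem.

Here we treat all $N$ and remove both provisos. The coordinates $(a,c)$ degenerate at a crossing, so we work on a manifold $M_N$ of profiles $q[\zeta]$, in which the $q_N$'s form an open subset $M_N^\circ$; see \S\ref{s:man}. An \emph{effective trajectory} is an orbit of the Hamiltonian of \eqref{pmkdv} restricted to $M_N$; see \S\ref{s:ham}. In $M_N^\circ$ it solves the system introduced in \cite{HPZ}:
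\begin{equation}\label{eom}
\dot a_j=c_j^2-\partial_{c_j}B,\qquad \dot c_j=\partial_{a_j}B,\qquad
B=\frac12\int b(x,t)\,q_N(x,a,c,\sigma)^2\,dx.
\end{equation}

\begin{theorem}\label{t1}
Let $N,s\in\mathbb N$ and $\delta_0>0$. There are $C,\delta,h_0>0$, depending only on $N,s,\delta_0,b_0$, with the following property. Let $h<h_0$ and let $u$ solve \eqref{pmkdv} with
\begin{equation}\label{data}
u(\cdot,0)=q_N(\cdot,\bar a,\bar c,\sigma),\qquad
\delta_0\le\bar c_j\le\delta_0^{-1},\qquad |\bar c_j-\bar c_l|\ge\delta_0\quad(j\ne l),
\end{equation}
where $\bar a\in\RR^N$ and $\sigma\in\{\pm1\}^N$ are arbitrary. Then the effective trajectory $\zeta(t)$ with the same data exists for $0\le t\le\delta\log(1/h)/h$, and on that interval
\[
\|u(t)-q[\zeta(t)]\|_{H^s}\le Ch^2e^{Cht}.
\]
If the $\sigma_j$ are all equal, then $\zeta(t)$ stays in $M_N^\circ$ and solves \eqref{eom} throughout.
\end{theorem}

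For positive potentials which do not depend on time, the logarithm can be replaced by a power of $1/h$.

\begin{theorem}\label{t2}
Suppose in addition that $b_0=b_0(x)\ge\delta_0$. Put
\[
\EE(A,c)=c\,b_0(A)-c^3/3,\qquad \EE_j=\EE(h\bar a_j,\bar c_j),
\]
and assume that, for all $j$ and all $l\neq j$,
\begin{equation}\label{nondeg}
\begin{gathered}
|\EE_j|\ge\delta_0,\qquad |\EE_j-\EE_l|\ge\delta_0,\\
|\nabla\EE|\ge\delta_0\ \text{ on }\ \{(A,c):c>0,\ |\EE(A,c)-\EE_j|<\delta_0\}.
\end{gathered}
\end{equation}
Then, with new constants $C,\delta,h_0$, the trajectory $\zeta(t)$ exists for $0\le t\le\delta h^{-3/2}$, and
\[
\inf_{\zeta\in M_N}\|u(t)-q[\zeta]\|_{H^s}\le Ch^2(1+ht),\qquad
\|u(t)-q[\zeta(t)]\|_{H^s}\le Ch^2(1+ht)^4.
\]
\end{theorem}

\noindent{\bf Remarks.}
{\bf 1.} The case $N=s=2$ of Theorem \ref{t1} contains the theorem of \cite{HPZ}, where $\sigma$ is encoded in the signs and the order of the $c_j$. The rate $h^2$ for larger $N$ was observed numerically by Potter \cite{Po}.

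\noindent{\bf 2.} In a conference abstract, Holmer and Pornnopparath \cite{HP} announced a decomposition of the double soliton which persists as the amplitudes merge, and an explanation of the avoided crossing based on it. We know of no earlier error bound for solutions of \eqref{pmkdv} across a crossing. Appendix \ref{a:cross} describes crossings in our coordinates.

\noindent{\bf 3.} For $b=0$, stability of $N$-solitons was proved by Le Coz and Wang \cite{LW} and by Koch and Tataru \cite{KT}. The latter also show that the manifold of complex multisolitons is uniformly smooth and symplectic near multiple eigenvalues, for spectral parameters in compact sets. We need explicit dependence on the parameters, and do not use these results. For NLS in a potential, see \cite{AFS} for a collision of two fast solitons and \cite{BM} for long time control of the energy of one soliton. Holmer and Malik \cite{HM} recently treated a single gray soliton on the logarithmic time scale.

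\noindent{\bf 4.} The second bound in Theorem \ref{t2} is $o(1)$ for $t=o(h^{-3/2})$. The last condition in \eqref{nondeg} keeps the solitons away from equilibria. It is automatic when $\EE_j\le-\delta_0$, since $\EE<0$ implies $\partial_c\EE<-2b_0$. We do not claim that the time $h^{-3/2}$ is optimal, and we do not settle the question in \cite{HPZ} about times $h^{-\infty}$.

\subsection{Multisolitons for mKdV}\label{s:man}
Let $M_N$ be the set of rational functions $\zeta=n/p$, where $n,p$ are real coprime polynomials, $\deg n<N$, and $p$ is monic of degree $N$ with all zeros in $\operatorname{Re}\lambda>0$. The coefficients identify $M_N$ with an open subset of $\RR^{2N}$. Put $F(x)=\sum\Res_\lambda e^{-\lambda x}\zeta(\lambda)$, and let $\Gamma_x$ be the operator on $L^2(0,\infty)$ with kernel $F(x+y+y')$. It is self-adjoint and of finite rank, so we can define
\[
\tau=\det(I+i\Gamma_x)\ne0,\qquad \theta=-2\arg\tau,\quad\theta(+\infty)=0,\qquad q[\zeta]=\partial_x\theta.
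\]
This is the familiar Marchenko description of reflectionless potentials; compare \cite{De}. It includes breathers and multiple poles. If $\zeta=\sum_j\kappa_j/(\lambda-\lambda_j)$, Cauchy's determinant formula gives
\begin{equation}\label{tau}
\tau=\det\Big(\delta_{jl}+\frac{i\kappa_je^{-\lambda_jx}}{\lambda_j+\lambda_l}\Big)
=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}\frac{i\kappa_je^{-\lambda_jx}}{2\lambda_j}
\prod_{\substack{j,l\in S\\ j<l}}\Big(\frac{\lambda_j-\lambda_l}{\lambda_j+\lambda_l}\Big)^2 .
\end{equation}
Let $M_N^\circ$ be the subset where the poles are real and simple. Its \emph{standard coordinates}, which define $q_N$, are given by
\begin{equation}\label{std}
\lambda_j=c_j,\qquad \kappa_j=2\sigma_jc_je^{c_ja_j}\prod_{l\ne j}\Theta_{jl},\qquad
\Theta_{jl}=\frac{c_j+c_l}{|c_j-c_l|}.
\end{equation}
For example, $q_1=\sigma c\sech(c(x-a))$. The signs $\sigma_j$ are fixed from now on.

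\subsection{Hamiltonian structure and effective equations}\label{s:ham}
Write $\partial=\partial_x$ and $\la f,g\ra=\int fg$. Equation \eqref{pmkdv} is $u_t=\partial H_b'(u)$, where $H_b(u)=\frac12\int(u_x^2-u^4+bu^2)$, and the symplectic form is $\omega(f,g)=\la f,\partial^{-1}g\ra$. Greek subscripts will denote derivatives in local coordinates on $M_N$, with summation over repeated indices. The restriction of $\omega$ to $M_N$ has the matrix $\la q_\alpha,\theta_\beta\ra$, and effective trajectories are defined by
\begin{equation}\label{eff}
\la\partial_tq-\partial H_b'(q),\theta_\beta\ra=0\quad\text{for all }\beta,\qquad q=q[\zeta(t)].
\end{equation}
This is an ordinary differential equation on the open set where the matrix is invertible. The existence statements in the theorems refer to that set.

In the variables $T=ht$, $Z_j=(A_j,c_j)$, $A_j=ha_j$, the leading order dynamics is decoupled:
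\begin{equation}\label{dec}
\partial_TZ_j=V_0(Z_j,T),\qquad V_0(A,c,T)=\big(c^2-b_0(A,T),\ c\,\partial_Ab_0(A,T)\big).
\end{equation}

\subsection{Outline of the proof}
All the $Z_j$ solve the same equation, so they cannot meet. In fact their distances are at least $e^{-CT}/C$. Hence solitons which are close in space have different amplitudes, and amplitudes cross only between solitons which are far apart. Two things are needed to use this observation.

First, we need coordinates on $M_N$ which describe distant groups of solitons independently, even when they share an amplitude. They are constructed in \S\ref{s:charts}. The estimates are proved for separated complex amplitudes and carried across the crossings by the maximum principle.

Second, the constants in the soliton estimates grow like $e^{CT}$, so they must be kept out of the exponent in Gronwall's inequality. In place of the Lyapunov functional of \cite{HPZ} we use an operator $U$ which takes the linearized flow to the Airy flow (\S\ref{s:lin}). It is a form of the squared eigenfunction transform of formal soliton perturbation theory \cite{Ka,KN,KM}. The potential produces an error of size $h$ in this conjugation. The main point of \S\ref{s:energy} is that this error is skew-adjoint to leading order.

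The symplectically orthogonal decomposition and the use of a correction term of size $h^2$ come from \cite{FGJS,HZ,HPZ}. Our versions are in \S\S\ref{s:setup}--\ref{s:corr}, and the proofs are completed in \S\ref{s:proof}.

\smallskip\noindent{\bf Notation.}
We put $L=h^{-1/2}$ and use a parameter $2\le\Lambda\le h^{-\varepsilon}$. Both $X\preceq Y$ and $X=\OL(Y)$ mean $|X|\le C\Lambda^CY$, with $C$ independent of $h$, $\Lambda$ and the soliton parameters. Only finitely many derivatives of any function are used. We can therefore fix $\varepsilon$ and $h_0$ so small that all the factors $C\Lambda^C$ are at most $h^{-1/10}$. In operator products functions act by multiplication, so that $\partial b$ is the operator $f\mapsto(bf)_x$. Primes on $b$ denote $x$-derivatives. Increasing $s$, we assume $s\in\{4,7,10,\dots\}$.

\section{Multisoliton profile and properties}\label{s:prof}

Write $\zeta=\mathbf c(\lambda-\mathbf A)^{-1}\mathbf b$, where $\mathbf A$ is the companion matrix of $p$. Then
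\[
\tau^\pm:=\det(I\pm i\Gamma_x)=\det(I\pm ie^{-x\mathbf A}\mathbf G),\qquad
\mathbf G=\int_0^\infty e^{-y\mathbf A}\mathbf b\mathbf c\,e^{-y\mathbf A}dy.
\]
These determinants are holomorphic in $x$ and in the coefficients of $n,p$, which may be complex. By \eqref{tau} and continuity, $\det\mathbf G=\pm\prod_jn(\lambda_j)/\prod_{j,l}(\lambda_j+\lambda_l)\ne0$. Factoring out $e^{-x\mathbf A}\mathbf G$ for $x<0$, we see that $\theta(-\infty)\in\pi\mathbb Z$, and that $q$ and $\theta_\alpha$ are Schwartz functions depending smoothly on $\zeta\in M_N$.

The only result we take from integrability is Hirota's theorem \cite{Hi}. Let the $\lambda_j>0$ be distinct and the $\kappa_j$ real, and replace $\kappa_j$ by $\kappa_je^{\lambda_j^3t}$ in \eqref{tau}. Then, for any $N$,
\begin{equation}\label{hirota}
\theta_t+\theta_{xxx}+2\theta_x^3=0,\qquad \theta_x^2=2\partial^2\log|\tau|.
\end{equation}
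In standard coordinates the first equation reads
\[
H_0'(q)=\DD\theta,\qquad \DD:=\sum_jc_j^2\partial_{a_j}.
\]

Let $\PP$ be a partition of $\{1,\dots,N\}$ into sets $J$, called \emph{clusters}. We write $j\sim l$ if $j\ne l$ lie in the same cluster. A superscript $J$ refers to the multisoliton with standard coordinates $(a_j,c_j)_{j\in J}$. Put $\tau^\PP=\prod_J\tau^J$, $\theta^\PP=\sum_J\theta^J$ and $q^\PP=\sum_Jq^J$. With $\xi_j=c_j(x-a_j)$, formulas \eqref{tau} and \eqref{std} give
\begin{equation}\label{tauP}
\tau^\PP=\sum_S\tau_S,\qquad \tau_S=w_S\prod_{j\in S}i\sigma_je^{-\xi_j},\qquad
w_S=\prod_{j\in S,\ l\notin S,\ j\sim l}\Theta_{jl}.
\end{equation}
Define $\pi_S=\tau_S/\tau^\PP=\mu_S+i\nu_S$, with $\mu_S,\nu_S$ real. Then
\begin{equation}\label{munu}
\begin{gathered}
\sum_S\mu_S=1,\qquad \sum_S\nu_S=0,\qquad \nu_S=\sum_{S'\ne S}\im(\pi_S\bar\pi_{S'}),\\
q^\PP=2\sum_S\sum_{j\in S}c_j\nu_S.
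\end{gathered}
\end{equation}
We always assume
\begin{equation}\label{csep}
(2\Lambda)^{-1}<c_j<2\Lambda,\qquad |c_j-c_l|>(2\Lambda)^{-1}\ \text{ if }j\sim l.
\end{equation}
Localization and interaction are measured by
\[
\begin{gathered}
m_S=\prod_{j\in S}(1+e^{\xi_j})^{-1}\prod_{j\notin S}(1+e^{-\xi_j})^{-1},\\
\epsilon_j=e^{-|\xi_j|/4},\qquad \II(a)=\sum_{j\ne l}(1+|a_j-a_l|)^{-2}.
\end{gathered}
\]
Note that $\|\min(\epsilon_j,\epsilon_l)\|_{L^1\cap L^2}\preceq\II$ for $j\ne l$.

\begin{lemma}[polynomial bounds]\label{l:bounds}
The following hold uniformly in $a\in\RR^N$.
\begin{enumerate}
\item $\prod_j(1+e^{-\xi_j})\preceq|\tau^\PP|$.
\item In the independent variables $(\xi,c)$, all derivatives of $\pi_S$ are $\OL(m_S)$. Those containing $\partial_{\xi_j}$ are also $\OL(e^{-|\xi_j|})$.
\item In the variables $(x,a,c)$, the following bounds hold, and they persist when the left sides are differentiated:
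\[
\pi_S\preceq m_S^{1/2},\quad \partial_{a_j}\pi_S\preceq\epsilon_j,\quad
\pi_S\bar\pi_{S'}\preceq\prod_{j\in S\triangle S'}\epsilon_j^2,\quad
q^\PP,\ \theta^\PP_\alpha\preceq\sum_j\epsilon_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to consider one cluster. The Gram matrix $G=((c_j+c_l)^{-1})$ is positive, and $\|G^{-1}\|\preceq1$ by Cauchy's formula. With $D=\operatorname{diag}(\kappa_je^{-c_jx})$ we have $|\tau|^2=\prod_k(1+s_k^2)$, where the $s_k$ are the singular values of the symmetric matrix $G^{1/2}DG^{1/2}$. They are at least $\|G^{-1}\|^{-1}$ times those of $D$. This gives (1), and hence $\pi_S\preceq m_S$.

Part (2) follows by iterating the identities
\[
\partial_{\xi_j}\pi_S=\sum_{S'}\big(1_{S'}(j)-1_S(j)\big)\pi_S\pi_{S'},\qquad
\partial_{c_j}\pi_S=\sum_{S'}\partial_{c_j}\log(w_S/w_{S'})\,\pi_S\pi_{S'},
\]
since $m_Sm_{S'}\le\prod_{j\in S\triangle S'}e^{-|\xi_j|}$. In the variables $(x,a,c)$, a power of $\xi_j$ appears only together with $\partial_{\xi_j}$, and is absorbed by (2). This proves the first three bounds in (3). The last one follows from \eqref{munu} and the formulas, in the variables $(\xi,c)$,
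\[
\partial_{\xi_j}\theta^\PP=2\sum_{S\ni j,\ S'\not\ni j}\im(\pi_S\bar\pi_{S'}),\qquad
\partial_{c_j}\theta^\PP=-2\sum_S\nu_S\,\partial_{c_j}\log w_S.\qedhere
\]
\end{proof}

\section{Linearized flow and completeness}\label{s:lin}

Define the rational functions
\[
\Omega_S(\lambda)=\prod_{j\in S}\Big(\frac{\lambda-c_j}{\lambda+c_j}\Big)^2,\quad
K_{S,S'}(\lambda)=\frac{\Omega_S(\lambda)\Omega_{S'}(-\lambda)-1}{\lambda},\quad
\vartheta_j(\lambda)=\frac{4c_j\lambda}{\lambda^2-c_j^2}.
\]
The same letters denote the Fourier multipliers obtained by setting $\lambda=\partial$. Thus $\Omega_S$ is unitary, $\vartheta_j$ is skew-adjoint, and $K_{S,S'}^*=-K_{S',S}$.

Each of these multipliers $m$ is a polynomial in the resolvents $(c_j\pm\partial)^{-1}$ with coefficients $\OL(1)$. For $K_{S,S'}$ this follows by telescoping from $(\Omega_{\{j\}}-1)/\lambda=-4c_j(c_j+\lambda)^{-2}$. Apart from a multiple of the identity, the kernel of $m$ is therefore $\OL(e^{-|x|/4\Lambda})$. The identity $[(c\pm\partial)^{-1},f]=\mp(c\pm\partial)^{-1}f_x(c\pm\partial)^{-1}$ gives, as operators on $H^s$,
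\begin{equation}\label{comm}
[m,f]=\OL(\|f_x\|_{W^{s,\infty}}),\qquad
\partial[m,b]=(\lambda\partial_\lambda m)(\partial)\,b'+\OL(h^2).
\end{equation}

We now introduce
\begin{equation}\label{defU}
\begin{aligned}
U&=\sum_S\Omega_S\,\mu_S,& \KK&=\sum_{S,S'}\mu_{S'}K_{S,S'}\mu_S,\\
\mathcal G&=I+\partial\sum_S\mu_SK_{\emptyset,S},\qquad& g&=-\frac12\sum_SK_{S,\emptyset}(b''\nu_S).
\end{aligned}
\end{equation}
Since $\sum\mu_S=1$, we have
\begin{equation}\label{alg}
\mathcal GU=I+\partial\KK,\qquad \mathcal G\partial=\partial U^*,\qquad
\|\mathcal G\|_{H^s\to H^s}+\|U-I\|_{H^{s-1}\to H^s}\preceq1.
\end{equation}
In the rest of this section there is only one cluster, so that $q^\PP=q=q_N$.

\begin{lemma}[identities for $U$]\label{l:id}
We have
\[
\DD U+\partial^3U=U(\partial^3+6\partial q^2),\qquad U\partial(bq)=\partial g,\qquad Uq_\alpha=0,
\]
where $\DD U$ is the derivative of $U$ with respect to the parameters.
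\end{lemma}

\begin{proof}
Put
\[
\phi(x,\lambda)=e^{-\lambda x}\sum_S\Omega_S(\lambda)\mu_S(x),\qquad
\psi(x,\lambda)=e^{-\lambda x}\sum_S\Omega_S(\lambda)\nu_S(x),
\]
so that $\widehat{Uf}(k)=\int f(x)\phi(x,ik)\,dx$. For $\lambda>0$ different from the $c_j$, add $2\eta\lambda e^{-\lambda x}$ to $F$. By \eqref{tau} with $N+1$ poles, at $\eta=0$ we have
\begin{equation}\label{var}
\partial_\eta\theta=-2\phi,\qquad \partial_\eta\log|\tau|=-\psi.
\end{equation}
Differentiating \eqref{hirota} in $\eta$ gives
\[
\DD\phi+\lambda^3\phi+\phi_{xxx}+6q^2\phi_x=0,\qquad 2q\phi_x=\psi_{xx}.
\]
These identities extend analytically to $\lambda=ik$. After integration by parts they are the first two claims; for the second we also use $\sum\nu_S=0$.

Now let $\dot a_j=c_j^2$ and $\dot c_j=0$. The first claim shows that $U$ maps solutions of $v_t+v_{xxx}+6(q^2v)_x=0$ to solutions of $r_t+r_{xxx}=0$. Take $v=q_{a_j}$. Then $r$ is bounded in $L^1$ by Lemma \ref{l:bounds}, tends to $0$ in $L^\infty$ by dispersion, and has constant $L^2$ norm. Hence $r=0$. Taking $v=q_{c_j}+2c_jtq_{a_j}$, we find that $Uq_{c_j}$ solves the Airy equation. It vanishes for the same reason.
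\end{proof}

The next lemma is the form of Kaup's completeness relation \cite{Ka} that we need. We prove it directly.

\begin{lemma}[completeness]\label{l:compl}
The integral kernel of $\KK$ is $\sum_j(\theta_{c_j}\otimes\theta_{a_j}-\theta_{a_j}\otimes\theta_{c_j})$.
\end{lemma}

\begin{proof}
Both kernels are antisymmetric, so we may assume $x<x'$. Closing the contour of the Fourier integral to the right gives
\begin{equation}\label{res}
\KK(x,x')=-\sum_j\Res_{\lambda=c_j}\lambda^{-1}\phi(x,-\lambda)\phi(x',\lambda).
\end{equation}
Use the coordinates $(y,c)$, where $y_j=c_ja_j$, and put
\[
\gamma_j=\sum_{l\ne j}\log\Theta_{jl},\quad X_j=\partial_{y_j}\theta,\quad Y_j=\partial_{c_j}\theta,\quad
Y_j^\pm=Y_j\pm\sum_l(\partial_{c_j}\gamma_l)X_l .
\]
We have $F=\sum_j\sigma_je^{y_j+\gamma_j}\,2c_je^{-c_jx}$, and the variation of $\theta$ is linear in that of $F$. Hence \eqref{var} gives, modulo $(\lambda-c_j)^2$,
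\begin{equation}\label{jet}
\phi(x,\lambda)=-\tfrac12\sigma_je^{-y_j-\gamma_j}\big(X_j+(\lambda-c_j)Y_j^-\big).
\end{equation}
Since $w_S=w_{S^c}$, the reflection $(x,y)\mapsto(-x,-y)$ takes $\pi_S$ to $\bar\pi_{S^c}$, and $\theta$ to a constant minus $\theta$. It therefore takes $\phi(x,\lambda)$ to $\Omega(\lambda)\phi(x,-\lambda)$, where $\Omega=\Omega_{\{1,\dots,N\}}$. So, again modulo $(\lambda-c_j)^2$,
\[
\Omega(\lambda)\phi(x,-\lambda)=-\tfrac12\sigma_je^{y_j-\gamma_j}\big(X_j-(\lambda-c_j)Y_j^+\big).
\]
Moreover,
\[
\frac1{\lambda\Omega(\lambda)}=\frac{4c_je^{2\gamma_j}}{(\lambda-c_j)^2}\big(1+2(\lambda-c_j)\partial_{c_j}\gamma_j+\cdots\big).
\]
The residue at $c_j$ in \eqref{res} is thus
\[
c_j(X_j\otimes Y_j-Y_j\otimes X_j)-\sum_{l\ne j}(c_j\partial_{c_j}\log\Theta_{jl})(X_j\otimes X_l+X_l\otimes X_j).
\]
The last terms cancel in the sum over $j$, because $\Theta_{jl}$ is homogeneous of degree $0$. Finally, in standard coordinates $\theta_{a_j}=c_jX_j$ and $\theta_{c_j}=Y_j+a_jX_j$.
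\end{proof}

\begin{corollary}\label{c:sympl}
On $M_N^\circ$ we have $\omega=\sum_jda_j\wedge dc_j$, and \eqref{eff} is \eqref{eom}. If $V$ is the vector field in \eqref{eom}, then
\begin{equation}\label{resid}
H_b'(q)-V^\alpha\theta_\alpha=U^*g.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{alg} and the two lemmas,
\[
q_\alpha=\sum_j\big(\la q_\alpha,\theta_{c_j}\ra q_{a_j}-\la q_\alpha,\theta_{a_j}\ra q_{c_j}\big).
\]
By \eqref{jet}, the span of the $\theta_\alpha$ contains functions asymptotic to $e^{-c_jx}$ and $xe^{-c_jx}$ as $x\to+\infty$. The $q_\alpha$ are therefore independent, and we can read off $\omega$. Since $H_0'(q)=\DD\theta$ and $\la\partial(bq),\theta_\beta\ra=-\partial_\beta B$, we obtain \eqref{eom}. The left side of \eqref{resid} equals $bq+\KK\partial(bq)$. Its $x$-derivative is $\mathcal GU\partial(bq)=\mathcal G\partial g=\partial U^*g$, and both sides of \eqref{resid} decay.
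\end{proof}

\section{Charts at amplitude crossings}\label{s:charts}

Let $\PP=(J_1,\dots,J_m)$ be an ordered partition, and fix \emph{base points} $x_1<\dots<x_{m-1}$. Put $x_0=-\infty$ and $x_m=\infty$. Let $\mathcal U$ be the set of $z=(a,c)$ satisfying \eqref{csep} and
\[
x_{k-1}+L<a_j<x_k-L\quad\text{for }j\in J_k.
\]
Amplitudes in different clusters may coincide. We write $l\gg j$ if $l$ belongs to a later cluster than $j$.

We first define a way of joining two elements $\zeta_i=n_i/p_i$ at the base point $0$. Let $f_i$ be the polynomials of degree less than $\deg p_i$ such that
\[
f_1\equiv n_1(\lambda)p_2(-\lambda)^2\pmod{p_1},\qquad n_2f_2\equiv1\pmod{p_2}.
\]
Define $\zeta_1\#\zeta_2=n/p$ by
\begin{equation}\label{join}
p=p_1p_2-f_1f_2,\qquad n=n_2p_1+f_1\,\frac{1-n_2f_2}{p_2}.
\end{equation}
Then $\deg n<\deg p$ and
\begin{equation}\label{congr}
np_2\equiv f_1,\qquad nf_2\equiv p_1\pmod p .
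\end{equation}
Since $f_1$ and $p_1$ are coprime, so are $n$ and $p$. For another base point we conjugate this operation by the translation of $F$. The \emph{chart} associated with $\PP$ and the base points is
\[
\Psi(z)=\zeta^{J_1}\#_{x_1}\big(\zeta^{J_2}\#_{x_2}(\cdots\zeta^{J_m})\big).
\]
For $m=1$ it is the standard parametrization.

\begin{lemma}[gluing]\label{l:glue}
The map $\Psi:\mathcal U\to M_N$ is well defined and smooth. With all derivatives in $(x,z)$,
\begin{equation}\label{glue}
\theta[\Psi(z)]-\theta^\PP(z)=\Oi\sum_j\epsilon_j.
\end{equation}
If $|c_j-c_l|\ge h^4$ for all $j\ne l$, then $\Psi(z)$ has simple poles $\lambda_j$ with residues $\kappa_j$, where
\begin{equation}\label{poles}
\lambda_j=c_j+\Oi,\qquad
\kappa_je^{-\lambda_ja_j}=2\sigma_jc_j\prod_{l\sim j}\Theta_{jl}\prod_{l\gg j}\Theta_{jl}^2\,\big(1+\Oi\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x^0,z^0)\in\RR\times\mathcal U$, and let $(x,z)$ range over a complex neighbourhood of radius $h^2$. The functions $\Theta_{jl}$ for $j\sim l$, and $\Theta_{jl}^2$ in general, are continued as rational functions. Call $z$ \emph{generic} if $|c_j-c_l|\ge h^4$ for all $j\ne l$. Consider the disc through $z$ given by
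\begin{equation}\label{disc}
\eta\mapsto(a,c_1+\eta,c_2+2\eta,\dots,c_N+N\eta),\qquad|\eta|\le r.
\end{equation}
The radii for which its boundary contains a nongeneric point have measure $\OO(h^4)$. Hence the whole boundary is generic for some $r\in[h^3,2h^3]$. We use such discs finitely many times, each time shrinking the neighbourhood by $\OO(h^3)$.

\emph{Poles and residues.} We show by induction on $m$ that $\Psi$ is holomorphic, has its poles in the right half-plane, and satisfies \eqref{poles} at generic points. As \eqref{poles} is translation invariant, we may take $x_1=0$. Write $\Psi=\zeta_1\#\zeta_2$ with $\zeta_1=\zeta^{J_1}$, and let $\lambda_j,\kappa_j$ be the poles and residues of the two factors. At generic points,
\[
f_1(\lambda_j)=\kappa_jp_1'(\lambda_j)p_2(-\lambda_j)^2\quad(j\in J_1),\qquad
f_2(\lambda_j)=\frac1{\kappa_jp_2'(\lambda_j)}\quad(j\notin J_1).
\]
These values are $\OO(h^{-C}e^{-|a_j|/4\Lambda})$, and $|a_j|\ge L-1$. By Lagrange interpolation the coefficients of $f_1,f_2$ are $\Oi$. The maximum principle on \eqref{disc} extends this to all $z$. Thus $p=p_1p_2+\Oi$, and its zeros are within $\Oi$ of the $c_j$.

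At a generic point let $\lambda_j'$ be the zero of $p$ near $\lambda_j$. Put $i=1$ if $j\in J_1$, and $i=2$ otherwise. The equation $p(\lambda'_j)=0$ gives $\lambda_j'-\lambda_j=\Oi f_i(\lambda_j')$. Consequently
\[
f_i(\lambda_j')=f_i(\lambda_j)(1+\Oi),\qquad(\lambda_j'-\lambda_j)a_j=\Oi.
\]
By \eqref{congr}, the residue of $n/p$ at $\lambda_j'$ is the value of $f_1/(p_2p')$ if $i=1$, and of $p_1/(f_2p')$ if $i=2$. Up to a factor $1+\Oi$, these are $\kappa_jp_2(-\lambda_j)^2/p_2(\lambda_j)^2$ and $\kappa_j$. This completes the induction.

\emph{The profile at generic points.} Now let $\lambda_j$ denote the poles of $\Psi(z)$, and $\tau^\pm_\Psi$ its determinants. Let $\tau_\PP^\pm$ be \eqref{tauP} with $\pm i$ in place of $i$. Put $S_0=\{j:a_j^0>x^0\}$. Set $t_j=e^{\xi_j}$ for $j\in S_0$, and $t_j=e^{-\xi_j}$ otherwise. Then
\[
\hat\tau^\pm_\PP:=\tau^\pm_\PP\prod_{j\in S_0}t_j=\sum_Sw_S\prod_{j\in S}(\pm i\sigma_j)\prod_{j\in S\triangle S_0}t_j .
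\]
We have $|t_j|\le C\epsilon_j(x^0,z^0)^2$, and $t_j,w_S$ differ from their values at $(x^0,z^0)$ by $\OL(h^2)$. Lemma \ref{l:bounds}(1) therefore gives $1/\hat\tau_\PP^\pm\preceq1$ on the whole neighbourhood.

For generic $z$ define $t_j'$ and $\hat\tau_\Psi^\pm$ in the same way, using $\lambda_j(x-a_j)$ for $\xi_j$. Then $t_j'=t_j+\Oi$, and $t_j'$ obeys the same bound as $t_j$. By \eqref{tau} and \eqref{poles}, $\hat\tau_\Psi^\pm$ is given by the sum above with $t_j'$ for $t_j$, and with $w_S$ replaced by
\[
w_S\prod_{j\in S,\ l\notin S,\ l\gg j}\Theta_{jl}^2\,(1+\Oi)=\OO(h^{-C}).
\]
If this product contains a pair $(j,l)$, some base point $x_k$ separates $a_j^0$ from $a_l^0$. The corresponding monomial contains $t_j=\Oi$ if $x^0\ge x_k$, and $t_l=\Oi$ otherwise. Hence $\hat\tau^\pm_\Psi=\hat\tau^\pm_\PP(1+\Oi)$, and
\[
Q:=\frac{\tau^+_\Psi\tau^-_\PP}{\tau^-_\Psi\tau^+_\PP}
=\frac{\hat\tau^+_\Psi\hat\tau^-_\PP}{\hat\tau^-_\Psi\hat\tau^+_\PP}=1+\Oi.
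\]
As polynomials in $(t,t')$, the last numerator and denominator have the same constant term. So we also have $Q-1=\OO(h^{-C})\sum_j\epsilon_j(x^0,z^0)^2$. Taking the geometric mean,
\begin{equation}\label{Q}
Q-1=\Oi\sum_j\epsilon_j(x^0,z^0).
\end{equation}

\emph{The remaining points.} On the boundary of \eqref{disc},
\[
\tau_\Psi^\pm/\tau_\PP^\pm=(1+\Oi)\exp\sum_{j\in S_0}(\lambda_j-c_j)(a_j-x).
\]
The exponent is single valued there, because $\lambda_j$ is the unique pole near $c_j$. By the argument principle, $\tau_\Psi^\pm$ has no zeros in the disc. Thus $Q$ is holomorphic, and the maximum principle gives \eqref{Q} for all $z$. For real arguments $Q=\exp(-i(\theta[\Psi]-\theta^\PP))$, and both phases vanish at $+\infty$. Cauchy's estimates for $\log Q$ now give \eqref{glue}.
\end{proof}

From now on, in a chart, $q$ and $\theta$ denote the exact profiles $q[\Psi(z)]$ and $\theta[\Psi(z)]$. The objects in \eqref{defU} are still defined by \eqref{tauP}. Different clusters are at least $2L$ apart, so \eqref{glue} and Corollary \ref{c:sympl} give, with derivatives,
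\begin{equation}\label{split}
\Psi^*\omega=\sum_jda_j\wedge dc_j+\Oi,\qquad H_b'(q)=\sum_JH_b'(q^J)+\Oi\sum_j\epsilon_j.
\end{equation}
In particular, $\Psi$ is a local diffeomorphism and $\omega$ is nondegenerate on its image. Pairing a Taylor expansion with the $\theta_\beta$ also gives
\begin{equation}\label{inj}
|z-z'|\preceq\|q(z)-q(z')\|_{L^2}\quad\text{on balls of radius $h$ in }\mathcal U.
\end{equation}

\begin{lemma}[properties of $U$ in a chart]\label{l:U}
For $z\in\mathcal U$ the following hold.
\begin{enumerate}
\item $Uq_\alpha=\Oi$ and $U\partial H_b'(q)=\partial g+\Oi$ in $H^s$.
\item The operator $E_0=\DD U+\partial^3U-U(\partial^3+6\partial q^2)$ equals $g_0\partial$ plus an operator of norm $\Oi$ on $H^s$, where $g_0$ is real and $\|g_0\|_{W^{s,\infty}}=\Oi$.
\item If $\la v,\theta_\beta\ra=0$ for all $\beta$, then $\|v\|_{H^s}\preceq\|Uv\|_{H^s}$.
\end{enumerate}
\end{lemma}

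\begin{proof}
Let $J=J_k$, and let $J_+$ be the union of the later clusters. On the interval $[x_{k-1}-L/2,x_k+L/2]$ we have, up to $\Oi$ and with derivatives,
\begin{equation}\label{loc}
q=q^J,\qquad \pi_S=\begin{cases}\pi^J_{S\cap J},&S\setminus J=J_+,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Take a partition of unity $\chi_J$ with bounded derivatives, subordinate to the intervals $(x_{k-1}-1,x_k+1)$. Then $U\chi_J=\Omega_{J_+}U^J\chi_J+\Oi$. Part (1) follows from \eqref{glue}, \eqref{split} and Lemma \ref{l:id}, applied to each cluster.

For (2), write $E_0=\sum_S\Omega_S(\DD\mu_S+[\partial^3,\mu_S]-6\mu_S\partial q^2)$. With the right sides of \eqref{loc} substituted, this expression vanishes by Lemma \ref{l:id}. Subtracting, we get $E_0\chi_J=\sum_S\Omega_SP_S$, where the $P_S$ are second order differential operators with coefficients $\Oi$. Their leading coefficients add up to zero, since $\sum\mu_S=\sum\mu^J_S=1$. As $(\Omega_S-1)\partial^2$ is a constant multiple of $\partial$ plus a bounded multiplier, (2) follows.

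Finally, $K_{S\cup J_+,S'\cup J_+}=K_{S,S'}$ for $S,S'\subset J$. By \eqref{loc} and the decay of the kernels, $\partial\KK\chi_J=\partial\KK^J\chi_J+\Oi$ on $H^s$. Lemma \ref{l:compl} and \eqref{glue} then show that $\|\partial\KK v\|_{H^s}=\Oi\|v\|_{H^s}$ for $v$ as in (3). We conclude by \eqref{alg}.
\end{proof}

Two charts are related by the usual soliton phase shifts. If $\Psi':\mathcal U'\to M_N$ is a second chart, with relation $\sim'$, define $\Phi_0(a,c)=(a',c)$ by
\begin{equation}\label{shift}
a_j'=a_j+\frac1{c_j}\sum_{l\ne j}(1_{j\sim l}-1_{j\sim'l})\sgn(a_j-a_l)\log\Theta_{jl}.
\end{equation}
Terms with zero coefficient are omitted.

\begin{lemma}[change of chart]\label{l:trans}
Suppose that $\mathcal B=\{|a-a^*|_\infty\le1,\ |c-c^*|_\infty\le h\}\subset\mathcal U$, and that the closed $h$-neighbourhood of $\Phi_0(\mathcal B)$ lies in $\mathcal U'$. Then $\Psi=\Psi'\circ\Phi$ on $\mathcal B$, where $\Phi=\Phi_0+\Oi$ in $C^1$. If $\pi'_S$ refers to the second chart, then $\pi_S'\circ\Phi=\pi_S+\Oi$ with all $x$-derivatives.
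\end{lemma}

\begin{proof}
The shifts are $\OL(1)$, so each pair contributing to \eqref{shift} is at least $L$ apart in both sets of coordinates. Order each such pair so that $a_j<a_l$. If $j\in S$ and $l\notin S$ for one of these pairs, then $\pi_S$ and $\pi_S'\circ\Phi_0$ are $\Oi$. For every other $S$ we have $|1_S(l)-1_S(j)|=1_S(l)-1_S(j)$ for all these pairs, and hence $\tau_S'\circ\Phi_0=\tau_S$. It follows that $\pi_S'\circ\Phi_0=\pi_S+\Oi$ with derivatives. By \eqref{munu}, Lemma \ref{l:bounds} and \eqref{glue},
\begin{equation}\label{close}
q[\Psi'\circ\Phi_0]=q[\Psi]+\Oi\quad\text{in }C^1(\mathcal B;L^2).
\end{equation}

Let $\mathcal B_0$ be the closed set of $z\in\mathcal B$ for which $\Psi(z)=\Psi'(z')$ has a solution with $|z'-\Phi_0(z)|\le h$. By \eqref{inj} and \eqref{close}, the solution is unique and $z'=\Phi_0(z)+\Oi$. Since $\Psi'$ is a local diffeomorphism, $\mathcal B_0$ is also open in $\mathcal B$, and $\Phi(z)=z'$ is smooth.

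To see that $\mathcal B_0\ne\emptyset$, take $z\in\mathcal B$ with all amplitudes at least $h^2$ apart. Let $\Sigma,\Sigma'$ be the shifts \eqref{shift} from the two charts to the chart with one cluster. Then $\Sigma=\Sigma'\circ\Phi_0$. By \eqref{poles}, in standard coordinates $\Psi(z)=\Sigma(z)+\Oi$, and $\Psi'=\Sigma'+\Oi$ on the ball of radius $h^3$ about $\Phi_0(z)$. The poles are real here, since they are separated and invariant under conjugation. The derivative of $\Sigma'^{-1}$ is $\OO(h^{-C})$. Thus $\Sigma'^{-1}\Psi'$ is within $\Oi$ of the identity on the ball, and $\Sigma'^{-1}\Psi(z)$ is within $\Oi$ of its centre. Brouwer's theorem gives $z\in\mathcal B_0$.

Hence $\mathcal B_0=\mathcal B$. To estimate $D\Phi$, differentiate $q[\Psi]=q[\Psi'\circ\Phi]$, compare with \eqref{close}, and pair with the $\theta_\beta$.
\end{proof}

\section{Set-up of the proof}\label{s:setup}

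Equation \eqref{pmkdv} is globally well-posed in $H^k$ for every integer $k\ge1$ \cite[Appendix A]{HPZ}. Hence $u$ is a $C^1$ function of $t$ with values in each $H^k$. We decompose it as
\begin{equation}\label{orth}
u=q(z(t))+v,\qquad\la v,\theta_\beta(z(t))\ra=0\quad\text{for all }\beta.
\end{equation}
The orthogonality condition does not depend on the chart. We say that $z$ is \emph{$\Lambda$-separated} if
\[
\Lambda^{-1}\le c_j\le\Lambda,\qquad|c_j-c_l|+h|a_j-a_l|\ge\Lambda^{-1}\quad(j\ne l).
\]

The chart is changed at times $0=t_0<t_1<\cdots$. We start from $z(0-)=(\bar a,\bar c)$ in standard coordinates, with $v(0)=0$. At time $t_n$ we order the $a_j$, cut the sequence at every gap of length at least $6L$, and place base points at the midpoints of these gaps. Lemma \ref{l:trans} gives the new coordinates $z(t_n+)$. We keep this chart until the first time $t_{n+1}$ at which some $a_j$ has moved by $L$. This construction does not depend on $\Lambda$.

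In \S\S\ref{s:par}--\ref{s:energy} we assume that $z(t)$ is defined on $[0,t_*]$, and that on this interval
\begin{equation}\label{boot}
z(t)\text{ is $\Lambda$-separated},\qquad\|v(t)\|_{H^s}\le h^{3/2}.
\end{equation}
Clusters then have diameter at most $9NL$, and they stay at least $3L/2$ from the base points. Within a cluster, $|c_j-c_l|\ge3/(4\Lambda)$. Thus the box $\mathcal B$ centred at $z(t)$ lies in the chart domain, and Lemma \ref{l:trans} applies at each $t_n$. By \eqref{split} and the implicit function theorem, \eqref{orth} can be continued as long as \eqref{boot} holds, with $z$ of class $C^1$ between the $t_n$.

At $t_n$ the function $v$ is continuous, while $c$ and $U$ jump by $\Oi$. The jump of $a$ is $\OL(1)$, and it is $\Oi$ if the partition is unchanged.

\section{Estimates on the parameters}\label{s:par}

Let $V(z,t)$ be the vector field defined by \eqref{eff} in the current chart.

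\begin{lemma}[effective vector field]\label{l:V}
On the box $\mathcal B$ centred at $z(t)$,
\begin{equation}\label{Vexp}
V^{a_j}=c_j^2-b(a_j,t)+\OL(h^{3/2}),\qquad V^{c_j}=c_jb'(a_j,t)+\OL(h^2).
\end{equation}
In the variables $Z=(ha,c)$ and $T=ht$, the field is the sum of the decoupled field \eqref{dec} and a term $V_1$ satisfying
\begin{equation}\label{V1}
V_1\preceq h,\qquad D_ZV_1\preceq h+\II.
\end{equation}
The residual $R=H_b'(q)-V^\alpha\theta_\alpha$ satisfies $\|\partial_\beta R\|_{L^2}\preceq h^2$.
\end{lemma}

\begin{proof}
By \eqref{split}, up to $\Oi$ with derivatives, $V$ is given by \eqref{eom} with $B=\sum_JB^J$. Then \eqref{resid} gives $R=\sum_J(U^J)^*g^J+\Oi$. The bound on $\partial_\beta R$ follows from Lemma \ref{l:bounds}, because $g^J$ contains the factor $b''$.

Let $W=\log|\tau^J|-\frac12\sum_{j\in J}\log(1+e^{-2\xi_j})$. It decays exponentially as $x\to\pm\infty$. The second identity in \eqref{hirota} gives
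\[
B^J=\sum_{j\in J}\frac{c_j}2\int b(a_j+y/c_j,t)\sech^2y\,dy+\int b''W\,dx.
\]
The $j$th term of the sum is $c_jb(a_j,t)+\OL(h^2)$, and each $a$-derivative of this error gains a factor $h$. In the variables $(\xi,c)$,
\[
\partial_{\xi_j}W=\frac1{1+e^{2\xi_j}}-\sum_{S\ni j}\mu^J_S,\qquad
\partial_{c_j}W=\sum_{S\ne\emptyset,J}\mu^J_S\,\partial_{c_j}\log w_S .
\]
By Lemma \ref{l:bounds}, the first expression and its derivatives are $\OL(\epsilon_j)$; for $\xi_j<0$ we use $\sum\mu^J_S=1$. The second decays exponentially outside the convex hull of the cluster, so it and its derivatives have $L^1$ norm $\OL(L)$. For $B_1=B-\sum_jc_jb(a_j,t)$ we conclude that
\[
\partial_cB_1,\ \partial_c^2B_1\preceq h^2L,\qquad
\partial_aB_1,\ \partial_a\partial_cB_1\preceq h^2,\qquad
\partial_{a_j}\partial_{a_l}B_1\preceq h^2\II\quad(j\ne l).
\]
Since $\sum_l\partial_{a_l}W=-\partial_xW$, integration by parts gives $\sum_l\partial_{a_l}\partial_{a_j}B_1\preceq h^3$. Hence $\partial_{a_j}^2B_1\preceq h^3+h^2\II$. These bounds give \eqref{Vexp} and \eqref{V1}.
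\end{proof}

\begin{lemma}[modulation]\label{l:mod}
The difference $e=\dot z-V(z,t)$ satisfies
\[
|e|\preceq h^2\|v\|_{H^s}+\|v\|_{H^s}^2.
\]
In particular $e\preceq h^3$, and \eqref{Vexp} holds with $\dot z$ in place of $V$.
\end{lemma}

\begin{proof}
The equation for $v$ is
\begin{equation}\label{veq}
v_t=\partial\big(H_b''(q)v-6qv^2-2v^3\big)+\partial H_b'(q)-\dot z^\alpha q_\alpha,
\end{equation}
where $H_b''(q)=-\partial^2-6q^2+b$. Differentiating the definition of $R$ gives
\[
H_b''(q)q_\beta=\partial_\beta R+(\partial_\beta V^\alpha)\theta_\alpha+V^\alpha\theta_{\alpha\beta}.
\]
Now differentiate \eqref{orth} in time, and use this identity together with $\la R_x,\theta_\beta\ra=0$. The result is
\[
e^\alpha\big(\la q_\alpha,\theta_\beta\ra-\la v,\theta_{\alpha\beta}\ra\big)
=-\la v,\partial_\beta R\ra+\la6qv^2+2v^3,q_\beta\ra.
\]
The matrix on the left has a bounded inverse, by \eqref{split} and \eqref{boot}.
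\end{proof}

Since $\dot a\preceq1$, we have $L\preceq t_{n+1}-t_n$. All time intervals below have length at most $h^{-2}$, so jumps of size $\Oi$ add up to $\Oi$.

\begin{lemma}[counting collisions]\label{l:count}
For $t\le t_*$ we have $\int_0^t\II\,dt'\preceq1+ht$. The partition changes $\OL(1+ht)$ times in $[0,t]$.
\end{lemma}

\begin{proof}
Fix $j\ne l$ and put $d=a_j-a_l$. Let $\eta=1/(C\Lambda^2)$ with $C$ large. If $h|d|\le\eta$, separation gives $|c_j^2-c_l^2|\ge\Lambda^{-2}$. Then $|\dot d|\ge\eta$, and $\dot d$ has the sign of $c_j-c_l$.

Divide $[0,t]$ into $\OL(1+ht)$ intervals of length at most $1/h$, on each of which $hd$ varies by at most $\eta/2$. If $h|d|>\eta/2$ throughout an interval, that interval contributes $\OL(h)$ to $\int(1+|d|)^{-2}$. Otherwise $h|d|\le\eta$ throughout, and $\dot d$ has a fixed sign. The jumps of $d$ between times $t',t''$ total $\OL(1+|t'-t''|/L)$. Hence on such an interval
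\[
|d(t')-d(t'')|\ge\tfrac12\eta|t'-t''|-\OL(1).
\]
The interval therefore contributes $\OL(1)$ to the integral. Its subset where $|d|\le10NL$ has diameter $\OL(L)$, and so contains $\OL(1)$ of the times $t_n$. A change of partition at $t_n>0$ requires $|d|\le10NL$ for some pair.
\end{proof}

\section{Correction term}\label{s:corr}

By Lemma \ref{l:U}, the forcing term in the equation for $Uv$ is $\partial g=\OL(h^2)$. We now remove it away from collisions. Let
\[
\WW=\frac d{dt}-\DD-b\,\partial_x,
\]
acting on functions of $(x,z(t))$.

\begin{lemma}\label{l:W}
We have $\WW\pi_S\preceq h^{3/2}m_S^{1/2}$, and the same bound holds for its $x$-derivatives.
\end{lemma}

\begin{proof}
Suppress $t$ in $b$. By Lemma \ref{l:mod}, with $x$-derivatives,
\[
\WW\xi_j=c_j\big(b(a_j)+b'(a_j)(x-a_j)-b(x)\big)+\OL(h^{3/2})(1+|\xi_j|)\preceq h^{3/2}(1+\xi_j^2).
\]
For fixed $\xi$, the function $\pi_S$ depends on $c$ only through the ratios $c_j/c_l$ with $j\sim l$. For these,
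\[
\frac d{dt}\log(c_j/c_l)=b'(a_j)-b'(a_l)+\OL(h^2)\preceq h^2L .
\]
The claim follows from the chain rule and Lemma \ref{l:bounds}(2).
\end{proof}

Define $\nu_{S,j}=\im(\pi_S\bar\pi_{S\triangle\{j\}})$, and
\[
\rho=\frac12\sum_{S,j}(c_j^2-\partial^2)^{-1}K_{S,\emptyset}(b''\nu_{S,j}).
\]

\begin{lemma}\label{l:rho}
We have $\|\rho\|_{H^{s+1}}\preceq h^2$, and the jumps of $\rho$ are $\Oi$ in $H^s$. Between the jumps,
\[
\|\rho_t+\rho_{xxx}-(b\rho)_x-\partial g\|_{H^s}\preceq h^3+h^2\II.
\]
\end{lemma}

\begin{proof}
The first two claims follow from Lemmas \ref{l:bounds} and \ref{l:trans}. The estimates below hold in any fixed $H^k$. By \eqref{munu} and Lemma \ref{l:bounds}(3),
\begin{equation}\label{nusum}
\nu_S=\sum_j\nu_{S,j}+\OL(\II).
\end{equation}
Translation invariance gives
\[
(\DD+c_j^2\partial_x)\nu_{S,j}=\sum_{l\ne j}(c_l^2-c_j^2)\partial_{a_l}\nu_{S,j}=\OL(\II),
\]
because $\partial_{a_l}\nu_{S,j}\preceq\min(\epsilon_j,\epsilon_l)$. Also $\WW\nu_{S,j}=\OL(h^{3/2})$ by Lemma \ref{l:W}. Therefore $f=b''\nu_{S,j}$ satisfies
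\[
f_t-(bf)_x=-c_j^2f_x+\OL(h^3+h^2\II).
\]
Let $m=(c_j^2-\partial^2)^{-1}K_{S,\emptyset}$. Both $\dot m$ and $[m,b]$ are $\OL(h)$, so
\[
(\partial_t+\partial^3-\partial b)\,mf=-\partial K_{S,\emptyset}f+\OL(h^3+h^2\II).
\]
Sum over $S$ and $j$, and use \eqref{nusum}.
\end{proof}

\section{Energy estimate}\label{s:energy}

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Put
\[
\beta_j(x)=\chi(x-a_j)\big(b'(x)-b'(a_j)\big),\qquad \mathcal Z=\sum_j\vartheta_j\,\beta_j.
\]
Then $\beta_j=\OO(h)$, and its $x$-derivatives are $\OO(h^2)$. Since $\vartheta_j$ is skew-adjoint, so is $\mathcal Z$ up to $\OL(h^2)$.

\begin{lemma}\label{l:skew}
The operator $E_1=\dot U-\DD U-[\partial b,U]$ satisfies $E_1=\mathcal ZU+\OL(h^{3/2})$ on $H^s$.
\end{lemma}

\begin{proof}
Expanding the commutator gives
\[
E_1=\sum_S\big(\dot\Omega_S+\partial[\Omega_S,b]\big)\mu_S+\sum_S\Omega_S\,(\WW\mu_S).
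\]
The last sum is $\OL(h^{3/2})$ by Lemma \ref{l:W}. We have
\[
\lambda\partial_\lambda\Omega_S=\Omega_S\sum_{j\in S}\vartheta_j,\qquad
c_j\partial_{c_j}\Omega_S=-1_S(j)\,\Omega_S\vartheta_j .
\]
By \eqref{comm} and $\dot c_j/c_j=b'(a_j)+\OL(h^2)$, the first sum equals
\[
\sum_{S,j}\vartheta_j\Omega_S\,1_S(j)\big(b'(x)-b'(a_j)\big)\mu_S+\OL(h^2).
\]
On the support of $1_S(j)-\chi(x-a_j)$, either $|x-a_j|\le1$ or $m_S\le e^{-|\xi_j|}$. Also $|b'(x)-b'(a_j)|\le Ch^2|x-a_j|$. We can therefore replace $1_S(j)$ by $\chi(x-a_j)$ at a cost of $\OL(h^2)$. Finally, $[\Omega_S,\beta_j]=\OL(h^2)$ by \eqref{comm}.
\end{proof}

\begin{proposition}\label{p:energy}
Assume \eqref{boot}. There is $\kappa\ge0$, depending only on $s$ and $b_0$, such that
\[
\|v(t)\|_{H^s}\preceq h^2(1+ht)e^{\kappa ht},\qquad0\le t\le t_*.
\]
If $b_0=b_0(x)\ge\delta_0$, one can take $\kappa=0$.
\end{proposition}

\begin{proof}
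Put $r=Uv-\rho$. Then $\|r\|_{H^s}\preceq h^{3/2}$ and $\|r(0)\|_{H^s}\preceq h^2$. By \eqref{veq} and Lemmas \ref{l:U}(1) and \ref{l:rho}, we have in $H^s$
\[
(\partial_t+\partial^3-\partial b)r=(E_0+E_1)v-U\partial(6qv^2+2v^3)+\OL(h^3+h^2\II).
\]
Since $U-I$ gains one derivative, $\|v_x-r_x\|_{H^s}\preceq h^{3/2}$, and
\[
U\partial(6qv^2+2v^3)=(12qv+6v^2)r_x+\OL(h^3)\quad\text{in }H^s.
\]
Using Lemmas \ref{l:U}(2) and \ref{l:skew}, and $\mathcal Z\rho=\OL(h^3)$, we arrive at
\begin{equation}\label{req}
r_t=-r_{xxx}+(br)_x+\mathcal Zr+g_1r_x+f,\qquad\|f\|_{H^s}\preceq h^3+h^2\II.
\end{equation}
Here $g_1=g_0-12qv-6v^2$ has norm $\OL(h^{3/2})$ in $W^{s,\infty}+H^s$.

We use a norm $\|r\|_*^2=\la\mathcal Mr,r\ra$ which is equivalent to the $H^s$ norm, uniformly in $h$ and $\Lambda$. In general we take $\mathcal M=(1-\partial^2)^s$. Integration by parts gives
\begin{equation}\label{lin}
\la\mathcal Mr,-r_{xxx}+(br)_x\ra\le\kappa h\|r\|_*^2.
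\end{equation}
If $b_0=b_0(x)\ge\delta_0$, write $s=3k+1$ and $\mathcal A=-\partial^2+b$, and take instead
\[
\|r\|_*^2=\la\mathcal Ar,r\ra+\la\mathcal A(\partial\mathcal A)^kr,(\partial\mathcal A)^kr\ra.
\]
This is conserved by $r_t=\partial\mathcal Ar$, so \eqref{lin} holds with $\kappa=0$.

In both cases $\mathcal M$ is a time independent symmetric differential operator with leading term $(-\partial^2)^s$. Its coefficients are bounded and have derivatives $\OO(h)$. By \eqref{comm},
\[
\mathcal M\mathcal Z+\mathcal Z^*\mathcal M
=\sum_j\big([\mathcal M,\vartheta_j]\beta_j+\vartheta_j[\mathcal M,\beta_j]+[\vartheta_j,\beta_j]\mathcal M\big)
\]
has norm $\OL(h^2)$ from $H^s$ to $H^{-s}$. Integration by parts in the top order term and Sobolev embedding give $\la\mathcal Mr,g_1r_x\ra\preceq h^{3/2}\|r\|_*^2$. Since $\|r\|_*\preceq h^{3/2}$, equation \eqref{req} implies
\[
\frac d{dt}\|r\|_*^2\le2\kappa h\|r\|_*^2+\OL(h^3+h^2\II)\|r\|_*.
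\]
The jumps of $r$ are $\Oi$. Gronwall's inequality and Lemma \ref{l:count} give the stated bound for $r$. It follows for $v$ by Lemmas \ref{l:U}(3) and \ref{l:rho}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

We use the variables $T=ht$ and $Z=(ha,c)$. Under \eqref{boot}, the results of \S\ref{s:par} give
\begin{equation}\label{pseudo}
\begin{gathered}
\partial_TZ_j=V_0(Z_j,T)+\OL(h),\\
\sum_{ht_n\le T}|Z(ht_n+)-Z(ht_n-)|+\int_0^T\II\,dT'\preceq h(1+T).
\end{gathered}
\end{equation}
Let $\tilde Z$ denote the effective trajectory $\zeta(t)$ in the same charts. It can be continued in these charts as long as
\begin{equation}\label{boot2}
|Z-\tilde Z|\le h,
\end{equation}
since it then lies in the box $\mathcal B$. On that box $\II$ is comparable to its value at the centre. Thus, by \eqref{V1},
\begin{equation}\label{diff}
\partial_T(Z_j-\tilde Z_j)=V_0(Z_j,T)-V_0(\tilde Z_j,T)+\OL\big((h+\II)|Z-\tilde Z|+|e|/h\big).
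\end{equation}
Initially $Z=\tilde Z$. In the variables $Z$, a change of chart is the identity up to an error in $C^1$. The error is $\OL(h)$ at the $\OL(1+T)$ changes of partition, and $\Oi$ at the other times $t_n$.

\begin{proof}[Proof of Theorem \ref{t1}]
In terms of $Y=c^2-2b_0(A,T)$, the system \eqref{dec} becomes
\begin{equation}\label{AY}
\partial_TA=Y+b_0,\qquad\partial_TY=2b_0\,\partial_Ab_0-2\partial_Tb_0.
\end{equation}
This system is globally Lipschitz. Let $K\ge1$ bound both its Lipschitz constant and $|\partial_Ab_0|$. Let $Z_j^0$ solve \eqref{dec} with data $(h\bar a_j,\bar c_j)$. Then $\delta_0e^{-KT}\le c_j^0\le\delta_0^{-1}e^{KT}$. By \eqref{data} and Gronwall's inequality applied backwards, the points $(A_j^0,Y_j^0)$ are at least $e^{-KT}/C$ apart. Hence $Z^0(T)$ is $\frac14\Lambda(T)$-separated, where
\[
\Lambda(T)=\Lambda_0e^{2KT}
\]
and $\Lambda_0$ depends only on $\delta_0,b_0$. For small $\delta$ and $h$ we have $\Lambda(T)\le h^{-\varepsilon}$ when $T\le\delta\log(1/h)$.

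Suppose that, for all $T'\le T$, the point $Z(T')$ is $\Lambda(T')$-separated and $\|v\|_{H^s}\le h^{3/2}$. Then \eqref{boot} holds with $\Lambda=\Lambda(T)$, and every factor $C\Lambda^C$ is bounded by $Ce^{CT}$. Proposition \ref{p:energy}, and Gronwall's inequality for \eqref{pseudo} in the variables $(A,Y)$, give
\[
\|v\|_{H^s}\le Ch^2e^{CT},\qquad|Z-Z^0|\le Che^{CT}.
\]
For small $\delta$ these bounds imply that $\|v\|_{H^s}\le h^{3/2}/2$ and that $Z(T)$ is $\frac12\Lambda(T)$-separated. A change of chart uses only a small part of this margin. By continuity, the bounds hold for all $T\le\delta\log(1/h)$. Lemma \ref{l:mod} then gives $|e|\le Ch^4e^{CT}$.

Let $\Delta$ be the difference of $Z$ and $\tilde Z$ in the variables $(A,Y)$, so that $|Z-\tilde Z|\preceq|\Delta|$. While \eqref{boot2} holds, \eqref{V1} and \eqref{AY} give
\[
|\partial_T\Delta|\le\big(K+\OL(h+\II)\big)|\Delta|+Ch^3e^{CT}.
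\]
By \eqref{pseudo}, the term $\OL(h+\II)$ and the changes of chart contribute a factor $\exp\OL(h(1+T))\le2$ to Gronwall's inequality. Therefore $|Z-\tilde Z|\le Ch^3e^{CT}$. For small $\delta$ this improves \eqref{boot2}, which consequently holds throughout.

In the original variables, $|z-\tilde z|\le Ch^2e^{Cht}$. Since $\|q_\alpha\|_{H^s}\preceq1$, we obtain
\[
\|u-q[\zeta(t)]\|_{H^s}\le\|v\|_{H^s}+\|q(z)-q(\tilde z)\|_{H^s}\le Ch^2e^{Cht}.
\]
The assertion about equal signs follows from Lemma \ref{l:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Now $V_0=(-\partial_c\EE,\partial_A\EE)$, so \eqref{dec} conserves $\EE$. Consider the inequalities
\begin{equation}\label{levels}
|\EE(Z_j)-\EE_j|\le\delta_0/4,\qquad j=1,\dots,N.
\end{equation}
By \eqref{nondeg} they confine the $c_j>0$ to a compact subset of $(0,\infty)$. Over that subset $\EE$ is Lipschitz, so they also keep the $Z_j$ apart. Thus \eqref{levels} implies $\Lambda$-separation for a fixed $\Lambda$.

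As long as \eqref{levels} holds and $\|v\|_{H^s}\le h^{3/2}$, we get from \eqref{pseudo} and Proposition \ref{p:energy} with $\kappa=0$ that
\[
|\EE(Z_j)-\EE_j|\le Ch(1+T),\qquad\|v\|_{H^s}\le Ch^2(1+T).
\]
For small $\delta$ these improve both assumptions on $T\le\delta h^{-1/2}$. This proves the first estimate of the theorem. It also gives $|e|\le Ch^4(1+T)^2$.

For the second estimate, put $\Delta_j=Z_j-\tilde Z_j$ and
\[
P_j=\frac{V_0(Z_j)\cdot\Delta_j}{|V_0(Z_j)|^2},\qquad Q_j=\nabla\EE(Z_j)\cdot\Delta_j.
\]
By \eqref{nondeg}, $|P|+|Q|$ is comparable to $|\Delta|$. For the linearization of \eqref{dec} along an exact orbit, $Q_j$ is conserved, and $V_0(Z_j)$ is a solution with $(P_j,Q_j)=(1,0)$. In these variables the linearized system thus reads $\partial_TP_j=\OO(1)Q_j$, $\partial_TQ_j=0$. Hence, under \eqref{boot2}, equations \eqref{pseudo} and \eqref{diff} give
\[
|\partial_TP|\le C|Q|+CX,\qquad|\partial_TQ|\le CX,\qquad X=(h+\II)|\Delta|+h^3(1+T)^2.
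\]
At a change of partition, $P$ and $Q$ jump by $\OO(h|\Delta|)$.

Fix $T_1\le\delta h^{-1/2}$, and put $\ell=1+T_1$ and $y=|P|+\ell|Q|$. On $[0,T_1]$,
\[
\partial_Ty\le C\big(\ell^{-1}+\ell(h+\II)\big)y+Ch^3\ell^3.
\]
The integral of the coefficient of $y$ is at most $C(1+h\ell^2)\le C$. The changes of chart contribute a factor $C(1+Ch\ell)^{C\ell}\le C$. Hence $|\Delta(T_1)|\le Ch^3(1+T_1)^4$. For small $\delta$ this is at most $h/2$, so \eqref{boot2} holds throughout. We conclude that $|z-\tilde z|\le Ch^2(1+ht)^4$, and the theorem follows as before.
\end{proof}

\appendix

\section{Comments about crossings}\label{a:cross}

For solitons of one sign, the standard amplitudes can never meet.

\begin{lemma}\label{l:sign}
The subset of $M_N^\circ$ where all $\sigma_j=1$ is open and closed in $M_N$. So is the subset where all $\sigma_j=-1$.
\end{lemma}

\begin{proof}
Openness is clear. Suppose that a sequence of functions $\sum_j\kappa_j/(\lambda-c_j)$ with $\kappa_j>0$ converges in $M_N$. The sum $\sum_j\kappa_j$ is a coefficient of $n$, so it is bounded. Along a subsequence all the $\kappa_j$ and $c_j$ converge. The limiting function has degree $N$, so the limits of the $\kappa_j$ are nonzero and those of the $c_j$ are distinct. The other sign is treated in the same way.
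\end{proof}

The amplitudes in our charts do cross, and \eqref{join} shows what happens to the poles. Take $N=2$, two clusters, and the base point $0$. Then
\[
p(\lambda)=(\lambda-c_1)(\lambda-c_2)-\sigma_1\sigma_2\frac{c_1}{c_2}(c_1+c_2)^2e^{c_1a_1-c_2a_2}.
\]
When $c_1=c_2=c$, the poles are
\[
\lambda_\pm=c\pm2c\sqrt{\sigma_1\sigma_2}\;e^{-c(a_2-a_1)/2}.
\]
At a crossing on a bounded interval of $T$, the distance $a_2-a_1$ is at least of order $1/h$. For equal signs the poles are then real, with an exponentially small gap. This agrees with the avoided crossing observed numerically in \cite{HPZ}. For opposite signs the poles are not real, so the profile is a breather and lies outside $M_N^\circ$. This is why the theorems are stated on $M_N$.

\end{document}
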